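\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\I}{\mathcal{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}

\title{Identifying the Information of a Crowd:\\ Which Questions Suffice?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Experts update a common prior using signals from an unknown information structure. It is known that their beliefs about the state, together with the full matrix of their beliefs about one another, reveal this structure. I determine exactly which sets of entries of that matrix do so in every environment, with no condition on rank, support, irreducibility or the number of states. With $n$ belief types, it is enough to ask $n-1$ of them what share of the population is of their own type. No procedure uses fewer questions, and for $n\ge3$ no other set of $n-1$ entries always works. I also characterize the sets of entries that work for all full-support beliefs, and those that work generically for any given numbers of states and types.
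\end{abstract}

\section{Introduction}

Suppose that many physicians review the same case, and that each forms a view of the diagnosis from a shared prior and a private signal. An analyst would like to know what the prior is, and how the signals depend on the true diagnosis. The physicians' beliefs about the diagnosis cannot answer this, since many priors are compatible with the same list of posteriors. So the analyst also asks them to forecast the opinions of their colleagues.

This paper asks which of these forecasts the analyst needs. I use the model of \citet{PSM2017} and \citet{Libgober}. There are $n$ belief types and $m$ states. A matrix $B$ lists each type's belief about the state, and an $n\times n$ matrix $Q$ of \emph{hypothetical beliefs} lists each type's belief about the type of a random peer. The main theorem of \citet{Libgober} says that if $m\le n$ and $B$ has full rank, then regressing $Q$ on $B$ returns the information structure, and that an irreducibility condition then yields the prior. The method of \citet{PM2022} allows any numbers of states and types. Both take the whole of $Q$ as input, and \citet{Libgober} closes by asking which data are best suited to the analyst's problem.

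My main result, Theorem \ref{thm:all}, is a necessary and sufficient condition for a set of entries of $Q$ to identify the information structure in every environment. Join two types by an edge if neither is asked about the other. The condition is that each connected component contains at most one type who is not asked about her own type. In particular the diagonal of $Q$ is enough, even with one entry missing. The analyst can therefore put one question to each expert: \emph{what share of the population do you expect to be of your type?} The resulting count of $n-1$ numbers is optimal, even among adaptive procedures that ask for arbitrary expectations.

More sets of entries work if the analyst is willing to assume something about beliefs. Theorem \ref{thm:positive} characterizes those that work whenever no expert rules out a state. Theorem \ref{thm:generic} characterizes those that work for almost every environment, for each $m$ and $n$. Counting equations gives the right answer to this last question except when there are exactly $n-1$ independent entries. In that case identification fails on an open set of environments unless the entries belong to one of three explicit families.

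Two consequences bear directly on earlier methods. First, each column of $Q$ determines the corresponding column of the information structure even when the regression has many solutions: the true one maximizes a weighted product (Proposition \ref{prop:compute}). Second, if beliefs have full support and the realized population shares are observed, then one number from one expert reveals the state, the prior and the information structure, provided that different states produce different shares (Corollary \ref{cor:state}).

\section{Preliminaries}\label{sect:model}

Let $\Theta$ be a set of $m$ states and $S$ a set of $n\ge2$ signals, also called belief types. An \emph{environment} consists of an information structure $\I:\Theta\to\Delta(S)$ and a prior $p\in\Delta(\Theta)$. I abbreviate $\I(\theta)[s]$ to $x^\theta_s$, so that $x^\theta$ is the vector of population shares in state $\theta$. Every state has positive prior probability, and every type has positive ex-ante probability $\pi_s=\sum_\theta p(\theta)x_s^\theta$. Signals are independent conditional on the state. The state belief matrix $B$ and the hypothetical belief matrix $Q$ have entries
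\begin{equation}\label{eq:model}
b_{s,\theta}=\frac{p(\theta)x^\theta_s}{\pi_s},\qquad q_{s,t}=\sum_\theta b_{s,\theta}\,x^\theta_t .
\end{equation}
I write $b_s$ for row $s$ of $B$. As in \citet{Libgober}, the analyst knows $B$, and reports are exact.

\begin{defn}
A \emph{survey} is a set $E\subseteq S\times S$, where $(s,t)\in E$ means that the analyst learns $q_{s,t}$. The survey \emph{identifies} $\I$ (or $p$) at an environment if every environment with the same $B$ and the same $(q_{s,t})_{(s,t)\in E}$ has the same $\I$ (or $p$).
\end{defn}

Form the bipartite graph on $S\cup\Theta$ that joins $s$ and $\theta$ when $b_{s,\theta}>0$. I call its connected components \emph{blocks} and denote their number by $c$. The irreducibility condition of \citet{Libgober}, that $\I B$ is irreducible, is the same as $c=1$.

\begin{example}\label{ex:one}
Example 2 of \citet{Libgober} has two types and three states, with
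\[
B=\begin{pmatrix}2/3&1/3&0\\4/9&1/9&4/9\end{pmatrix},\qquad q_{1,1}=\frac7{18}.
\]
There the equation $Q=B\I$ has a whole segment of row-stochastic solutions. However, $\I$ must also produce $B$ through Bayes' rule. Writing $o=\pi_2/\pi_1$, the two equations in (\ref{eq:model}) give
\[
q_{1,1}=\frac{2}{3+2o}+\frac1{3+o}.
\]
This is strictly decreasing in $o$. The single entry $q_{1,1}$ therefore yields $o=3$, hence $p=B^T\pi=(1/2,1/6,1/3)$, and hence $\I$.
\end{example}

\subsection{Discussion}\label{sect:reweight}

The example reflects a familiar fact \citep[see][]{KG2011}: once $B$ is known, the only unknown is $\pi$, because the joint probability of $(s,\theta)$ is $\pi_sb_{s,\theta}$. Fix an environment. The environments with the same $B$ are exactly those obtained by choosing $r\in\R^S_{>0}$ and setting $\pi'_s\propto\pi_sr_s$. With $\rho_\theta=\ip{r}{x^\theta}$, such an environment has
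\begin{equation}\label{eq:reweight}
\I'(\theta)[t]=x^\theta_t\,\frac{r_t}{\rho_\theta},\qquad p'(\theta)\propto p(\theta)\rho_\theta ,
\end{equation}
and its hypothetical beliefs satisfy $\pi_s(q_{s,t}-q'_{s,t})=F_{s,t}(r)$, where
\begin{equation}\label{eq:F}
F_{s,t}(r)=\sum_\theta p(\theta)\,x^\theta_sx^\theta_t\Bigl(1-\frac{r_t}{\rho_\theta}\Bigr).
\end{equation}
Call $r$ a \emph{solution} if $F_{s,t}(r)=0$ for all $(s,t)\in E$. Then $p$ is identified if and only if $\rho$ is constant for every solution. Likewise, $\I$ is identified if and only if every solution has $r_t=\rho_\theta$ whenever $x^\theta_t>0$. All three theorems are statements about this system of equations. Proofs are in the appendices.

\section{Identifying Information in Every Environment}\label{sect:main}

Let $G(E)$ be the graph on $S$ in which distinct types $s$ and $t$ are adjacent when neither $(s,t)$ nor $(t,s)$ belongs to $E$.

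\begin{theorem}\label{thm:all}
For any survey $E$, the following are equivalent.
\begin{enumerate}
\item[(i)] $E$ identifies $\I$ at every environment, with any finite number of states.
\item[(ii)] Each connected component of $G(E)$ contains at most one type $t$ with $(t,t)\notin E$.
\end{enumerate}
When these hold, the priors consistent with the data are exactly the full-support priors that agree with $p$ conditional on each block. In particular, $p$ is identified if and only if $\I B$ is irreducible. When they fail, identification fails at an environment in which $m<n$ and $B$ has full rank.
\end{theorem}

The survey $E=S\times S$ gives the identification statements in Theorem 1 of \citet{Libgober}. Condition (ii) also holds for the diagonal, and for any survey that contains one of $q_{s,t}$ and $q_{t,s}$ for each pair of distinct types.

These last two surveys work for different reasons. For the diagonal, consider a type whose ex-ante probability is scaled up the most by $r$. Her share rises weakly in every state, so she must expect more agreement unless her share does not move at all. For the off-diagonal entries, split the types into two groups, and suppose that each pair across the split is surveyed in some direction. Then the sum of $(r_s-r_t)F_{s,t}(r)$ over these pairs is a sum of squares, whichever directions were chosen (Lemma \ref{lem:cut}). The theorem says that these two arguments together account for every survey that always works.

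\subsection{How Many Questions Are Needed?}

\begin{cor}\label{cor:min}
A survey that identifies $\I$ at every environment has at least $n-1$ entries. Any $n-1$ diagonal entries form such a survey. If $n\ge3$, there is no other one of this size.
\end{cor}

The analyst might hope to do better by looking at $B$ first, by asking for forecasts of averages, or by adapting to earlier answers. Let a \emph{question} consist of a type $s$ and a vector $f\in\R^S$, with answer $\sum_tq_{s,t}f_t$. A \emph{procedure} chooses each question as a function of $B$ and the previous answers.

\begin{prop}\label{prop:count}
Fix any $B$, with $c$ blocks. The $n-c$ diagonal entries that remain after one type is omitted from each block identify $\I$. No procedure with fewer than $n-c$ questions recovers $\I$ at every environment with this $B$.\footnote{The proof shows that the matrices $Q$ compatible with $B$ form a set of dimension $n-c$. Proposition 1 in the cited version of \citet{Libgober} gives the dimension as $m-1$, which needs correction when $n>m$: the prior and $B$ need not determine $\I$. In Example 1 of that paper, the probability of the null signal can vary while both stay fixed.}
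\end{prop}

\subsection{Computing the Information Structure}

\begin{prop}\label{prop:compute}
The following hold in every environment.
\begin{enumerate}
\item[(a)] For each $t$, the column $\I(\cdot)[t]$ is the unique maximizer of $\prod_{\theta:\,b_{t,\theta}>0}y_\theta^{\,b_{t,\theta}}$ subject to $By=q_{\cdot,t}$ and $y\ge0$.
\item[(b)] From any positive starting vector, the iteration
\[
\hat\pi_t\ \longleftarrow\ q_{t,t}\Big/\sum_\theta\frac{b_{t,\theta}^2}{(B^T\hat\pi)_\theta}\qquad(t\in S)
\]
converges geometrically. At the limit, $\I(\theta)[t]=\hat\pi_tb_{t,\theta}/(B^T\hat\pi)_\theta$.
\end{enumerate}
\end{prop}

When $B$ has full column rank, the constraint in (a) has a single solution, the regression coefficient. Otherwise, ridge regression selects the solution of least norm, which \citet{Libgober} shows need not be the truth. Part (a) gives a selection that is always correct.

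\section{The Full-Support Case}\label{sect:positive}

Call an environment \emph{positive} if every entry of $B$ is positive. Then $c=1$, so a survey that identifies $\I$ also identifies $p$.

Two further features of a survey now matter. The first is the set $Z$ of types about whom nobody is asked, that is, the columns in which $E$ has no entry. Put $k=|Z|$ and $C=S\setminus Z$. The second is the \emph{reciprocal graph} $R(E)$, in which distinct types $s$ and $t$ are adjacent when both $(s,t)$ and $(t,s)$ belong to $E$. As \citet{PSM2017} observed, such a pair reveals $\pi_t/\pi_s=q_{s,t}/q_{t,s}$. Let $G^+(E)$ be obtained from $G(E)$ by deleting every edge whose ends are joined by a path in $R(E)$.

\begin{theorem}\label{thm:positive}
For any survey $E$, the following are equivalent.
\begin{enumerate}
\item[(i)] $E$ identifies $p$ at every positive environment, with any finite number of states.
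\item[(ii)] $E$ identifies $\I$ at every positive environment at which the beliefs $(b_z)_{z\in Z}$ are linearly independent.
\item[(iii)] Either $k\le1$, or $G^+(E)$ is disconnected.
\end{enumerate}
If the beliefs $(b_z)_{z\in Z}$ are linearly dependent, then $E$ does not identify $\I$.
\end{theorem}

For instance, any $n-1$ entries in distinct columns identify a positive environment, so the hypothetical beliefs of one expert are enough. Another example is a \emph{cross}: a survey that, for some type $t$, consists of exactly one of $(s,t)$ and $(t,s)$ for each $s\ne t$. A cross isolates $t$ in $G^+(E)$, so it identifies the prior whatever the rank of $B$.

\subsection{Which Surveys Work Generically?}

Now fix the number of states, and ask only for identification at almost every environment, in the sense of Lebesgue measure on $\Delta(\Theta)\times\Delta(S)^\Theta$. Around a cycle of $R(E)$ the ratios $q_{s,t}/q_{t,s}$ multiply to one, so one entry is redundant. Define the \emph{effective size} of $E$ as
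\[
e=|E|-\#\{\text{edges of $R(E)$ outside a spanning forest}\}.
\]

\begin{theorem}\label{thm:generic}
Fix $m$, $n$ and a survey $E$.
\begin{enumerate}
\item[(a)] If $k>m$ or $e<n-1$, then $E$ fails to identify $\I$ at almost every environment.
\item[(b)] Suppose that $k\le m$ and $e\ge n-1$. If $e\ge n$, or $k=1$, or $k=m$, or $E$ is a cross, then $E$ identifies $\I$ and $p$ at almost every environment.
\item[(c)] In the remaining case, $e=n-1$, $2\le k<m$, and $E$ is not a cross. Then $E$ identifies $\I$ on a nonempty open set of environments, and fails to do so on another nonempty open set.
\end{enumerate}
\end{theorem}

\begin{example}
Let $S=\{1,2,3\}$. The following surveys all have two entries, which is the number of unknowns.
\begin{center}
\begin{tabular}{ll}
\hline
Entries & Where $\I$ is identified\\
\hline
$q_{1,1},\,q_{2,2}$ & Every environment\\
$q_{1,2},\,q_{1,3}$ & Every positive environment, but not every environment\\
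$q_{2,1},\,q_{3,1}$ & Among positive environments, exactly those with $b_2\ne b_3$\\
$q_{1,1},\,q_{2,1}$ & Almost every environment if $m=2$, but not if $m\ge3$\\
\hline
\end{tabular}
\end{center}
For a failure in the last line, take three states with $p\propto(45,34,234)$ and
\[
x^1=\tfrac17(4,2,1),\qquad x^2=\tfrac17(2,4,1),\qquad x^3=\tfrac17(2,2,3).
\]
For $r=(2,3,1)$, the numbers $p(\theta)(1-r_1/\rho_\theta)$ are proportional to $(1,2,-6)$. Hence $F_{1,1}(r)=F_{2,1}(r)=0$.
\end{example}

\section{Comparison to Regression and Signal Priors}\label{sect:compare}

Regression treats $\I$ as an arbitrary solution of $Q=B\I$. It does not use the fact that $B$ comes from a common prior, which is why it needs a rank condition and recovers $\I$ one column at a time. The signal priors approach \citep{PSM2013,PSM2017,PM2022}, summarized in Section 5 of \citet{Libgober}, instead recovers $\pi$ from $Q$ without using $B$. It does so through the stationary distribution of $Q$ or through the ratios $q_{s,t}/q_{t,s}$. Even if the ratios are collected only along a spanning tree, this takes $2(n-1)$ entries, all of which must be positive.

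The savings here come from imposing both equations in (\ref{eq:model}) at once. They have a cost: regression remains valid when priors differ across types, and my results rely on a common prior.

The savings are larger still for the usual goal of the crowd wisdom literature, which is to learn the realized state.

\begin{cor}\label{cor:state}
Suppose that the environment is positive and that the vectors $x^\theta$ are distinct. Suppose that the analyst observes $B$ and the shares $\mu=x^{\theta^*}$, but not the state $\theta^*$. These data are consistent with every state. Fix any type $s$. For all $f\in\R^S$ outside a union of at most $\binom m2$ hyperplanes, which can be computed from $B$ and $\mu$, the single number $\sum_tq_{s,t}f_t$ then determines $\theta^*$, $\I$ and $p$.
\end{cor}

In particular, a vector $f$ drawn in advance from any density works with probability one.

\section{Related Literature}

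\subsection{Crowd Wisdom}

\citet{Prelec2004} used forecasts of other people's answers to reward truthful reporting, and \citet{PSM2017} used them to infer the state. That paper and \citet{ABS2020} explain why beliefs about the state are generally not enough. The closest papers to this one are \citet{Libgober} and \citet{PM2022}. That the full matrix $Q$ identifies $\I$ without a rank condition follows from the signal priors approach, applied to each block, and I do not claim it as new. What I add is the characterization of which parts of $Q$ suffice, with the matching lower bound.

For learning the state, \citet{Libgober} notes that one column of $Q$ generically suffices. \citet{CMP2021} use forecasts of the average belief from $m$ agents whose beliefs are linearly independent. Corollary \ref{cor:state} needs one agent and no rank condition. Their model, however, allows correlated and heterogeneous signals, which mine does not.

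\subsection{Demand Inversion and Matrix Scaling}

As a function of $\log\pi$, a row of $Q$ has the form of a mixed logit demand system, with states in the role of consumers. Identification from one row is therefore an instance of the inversion result of \citet{Berry1994}, and also of uniqueness in matrix scaling \citep{Sinkhorn1967}; see \citet{QGGU} on the link between these subjects. The largest-ratio argument that I use for the diagonal and for $k\le1$ is the standard one for gross substitutes, developed in general form by \citet{BGH2013}. The iteration in Proposition \ref{prop:compute} is modeled on Sinkhorn's algorithm and on the contraction of \citet{BLP1995}. These arguments need an entry in all but one column. Lemma \ref{lem:cut} is what handles surveys that omit several columns.

\subsection{Generic Uniqueness}

Theorem \ref{thm:generic} resembles the question of which pairwise distances determine a generic configuration of points. \citet{Hendrickson1992} showed the importance of redundant measurements in that problem. \citet{Connelly2005} proved uniqueness from a linear dependence among the derivatives of the measurements. I borrow his idea for the case $e\ge n$, though I use none of his results.

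\section{Conclusion}

The matrix of hypothetical beliefs has $n^2$ entries, but once state beliefs are known it carries at most $n-1$ numbers' worth of information. This paper has determined which entries carry that information under three standards: in all environments, in all positive environments, and in almost all environments. Under the strictest standard, the cheapest survey asks experts how many others share their type.

Some questions remain. Theorems \ref{thm:all} and \ref{thm:positive} let the number of states vary, and I have not classified the surveys that work at every environment with a fixed small number of states, or with a prescribed pattern of zeros in $B$. I have also assumed exact reports. With noisy reports, redundant entries become valuable, and the best survey of a given size need not be a minimal one.

\appendix

\section{Proofs of the Main Results}

\subsection{A Sum of Squares}

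\begin{lemma}\label{lem:cut}
Split $S$ into two nonempty sides. Let $O$ consist of exactly one of $(s,t)$ and $(t,s)$ for each pair of types on opposite sides. Suppose that $r\in\R^S_{>0}$ satisfies $(r_s-r_t)F_{s,t}(r)=0$ for all $(s,t)\in O$. Then $r_t=\rho_\theta$ whenever $(s,t)\in O$ and $x^\theta_sx^\theta_t>0$.
\end{lemma}

\begin{proof}
Call $(s,t)\in O$ an \emph{arc} with \emph{head} $t$. Since $\rho_\theta-r_t=\sum_ux^\theta_u(r_u-r_t)$,
\begin{equation}\label{eq:sum}
0=\sum_{(s,t)\in O}(r_s-r_t)F_{s,t}(r)=\sum_\theta\frac{p(\theta)}{\rho_\theta}\Psi(x^\theta),
\end{equation}
where
\[
\Psi(x)=\sum_{(s,t)\in O}\ \sum_{u\ne t}x_sx_tx_u(r_s-r_t)(r_u-r_t).
\]
The terms with $(u,t)\in O$ add up to $\sum_tx_t\alpha_t^2$, where $\alpha_t=\sum_{s:(s,t)\in O}x_s(r_s-r_t)$. In every other term, $\{s,t,u\}$ is a set of three types that meets both sides. Any such triple contains exactly two arcs. If they have the same head, its terms have already been counted. If they have different heads $t$ and $t'$, and $w$ is the third type, the triple contributes $x_tx_{t'}x_w$ times
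\[
(r_{t'}-r_t)(r_w-r_t)+(r_t-r_{t'})(r_w-r_{t'})=(r_t-r_{t'})^2 .
\]
Thus
\begin{equation}\label{eq:sos}
\Psi(x)=\sum_tx_t\alpha_t^2+\sum x_tx_{t'}x_w(r_t-r_{t'})^2,
\end{equation}
where the second sum runs over triples with two different heads. By (\ref{eq:sum}), every term of (\ref{eq:sos}) vanishes at every $x^\theta$.

Fix $\theta$ such that the support of $x=x^\theta$ meets both sides, and discard all types outside this support, together with their arcs. I claim that $r$ takes a single value on the heads of the remaining arcs. Let $t$ and $t'$ be heads on opposite sides, say with $(t,t')\in O$. There is an arc $(s,t)$, and the triple $\{s,t,t'\}$ gives $r_t=r_{t'}$. This proves the claim if both sides contain heads. Otherwise all arcs point to the same side. Then any two heads, with any type from the other side, form a triple that gives the same conclusion.

Let $\bar r$ be the common value. The types that are not heads all lie on one side, since each pair across the split contains a head. Choose $t$ on the other side. Then $t$ is a head, and $(s,t)\in O$ for every $s$ that is not a head. Hence $0=\alpha_t=\sum_sx_s(r_s-\bar r)=\rho_\theta-\bar r$.
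\end{proof}

\subsection{Proof of Theorem \ref{thm:all}}

\emph{(ii) implies (i).} Let $r$ be a solution. Call $t$ \emph{active in $\theta$} if $x^\theta_t>0$ and $r_t\ne\rho_\theta$. I must show that no type is active in any state.

If $A\neq S$ is a component of $G(E)$, then every pair with one type in $A$ and one outside is surveyed in some direction. By Lemma \ref{lem:cut}, the two types of such a pair cannot be active in the same state. So the types active in any one state lie in a single component. Also, $\rho_\theta$ is the mean of $r$ under $x^\theta$. A state with an active type therefore has an active type with $r_t>\rho_\theta$ and another with $r_t<\rho_\theta$.

Suppose that a component $A$ contains a type that is active in some state. Among all such types in $A$, let $t^+$ maximize $r$ and let $t^-$ minimize it. By the previous paragraph, $t^+\ne t^-$, and $\rho_\theta<r_{t^+}$ in every state in which $t^+$ is active. The nonzero terms of $F_{t^+,t^+}(r)$ come from exactly these states, so $F_{t^+,t^+}(r)<0$. Similarly $F_{t^-,t^-}(r)>0$. Thus neither diagonal entry is in $E$, contrary to (ii).

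\emph{The prior.} When no type is active, $r$ and $\rho$ equal a common constant on each block. Conversely, any positive $r$ that is constant on each block makes every $F_{s,t}$ vanish. The description of the priors now follows from (\ref{eq:reweight}).

\emph{(i) implies (ii).} If (ii) fails, then $G(E)$ contains a path $t_0,\dots,t_\ell$, with $\ell\ge1$, such that $(t_0,t_0)$ and $(t_\ell,t_\ell)$ are not in $E$. For $1\le i\le\ell$, create a state in which $t_{i-1}$ and $t_i$ each have probability $1/2$. For each type off the path, create a state in which it has probability one. There are $n-1$ states, and the vectors $x^\theta$ are linearly independent, so $B$ has full column rank.

Let $r_{t_i}=i+1$, let $r=1$ off the path, and choose $p(\theta)\propto\rho_\theta$. Then $F_{s,t}(r)$ is proportional to $\sum_\theta x_s^\theta x_t^\theta(\rho_\theta-r_t)$. For an off-diagonal entry of $E$ every term is zero, because consecutive types on the path are not asked about each other. The same holds for the diagonal entry of a type off the path. For the diagonal entry of an interior type on the path, the sum is $\frac14(-\frac12+\frac12)=0$. So $r$ is a solution, and it changes $\I$. \qed

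\subsection{Proof of Theorem \ref{thm:positive}}

In a positive environment,
\begin{equation}\label{eq:recip}
F_{s,t}(r)-F_{t,s}(r)=(r_s-r_t)\sum_\theta\frac{p(\theta)}{\rho_\theta}x_s^\theta x_t^\theta ,
\end{equation}
and the sum on the right is positive. So every solution is constant on each component of $R(E)$.

\emph{(iii) implies (i).} Let $r$ be a nonconstant solution. Then $\min r<\rho_\theta<\max r$ for all $\theta$. If $t$ maximizes or minimizes $r$, it follows that $F_{s,t}(r)\ne0$ for all $s$, so $t\in Z$. Hence $k\ge2$, and by (iii) the graph $G^+(E)$ is disconnected. Split $S$ into one component of this graph and the rest. Each pair across the split is either surveyed in some direction or has $r_s=r_t$. So Lemma \ref{lem:cut} applies to a suitable $O$. Any one arc $(s,t)$ gives $\rho_\theta=r_t$ for all $\theta$, so $\rho$ is constant.

\emph{(i) implies (ii).} Scale a solution so that $\rho\equiv1$. For $t\in C$, any equation in column $t$ gives $r_t=1$. Then $\rho\equiv1$ reads $\sum_{z\in Z}\pi_z(r_z-1)b_z=0$, and independence gives $r=\one$.

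\emph{The last assertion.} If the $b_z$ are dependent, then $\sum_{z}\pi_z(r_z-1)b_z=0$ for some positive $r\ne\one$ that equals one on $C$. This $r$ has $\rho\equiv1$, so it is a solution, and it changes $\I$.

\emph{(ii) implies (iii).} Suppose that $k\ge2$ and $G^+(E)$ is connected. Each type in $Z$ is isolated in $R(E)$. So I can choose a positive $r$ that is constant on each component of $R(E)$, takes different values on different components, and has its maximum and minimum in $Z$. Then
\begin{equation}\label{eq:signs}
\text{for each $t\in C$, the numbers $r_z-r_t$ $(z\in Z)$ are nonzero and take both signs.}
\end{equation}
Define $\Phi:\R^S\to\R^E$ by $\Phi_{s,t}(x)=x_sx_t\sum_ux_u(r_u-r_t)$. Here and below, I regard $\omega\in\R^E$ also as an $n\times n$ matrix that is zero outside $E$.

\emph{Claim: if $\psi=\ip{\omega}{\Phi}$ is nonnegative on $\R^S_{\ge0}$, then $\psi\equiv0$.}

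First take $t\in C$ and $x$ supported on $Z\cup\{t\}$. Then
\[
\psi(x)=x_t\Bigl(\omega_{t,t}x_t+\sum_{z\in Z}\omega_{z,t}x_z\Bigr)\sum_{z\in Z}x_z(r_z-r_t).
\]
The last factor changes sign by (\ref{eq:signs}), so the middle factor must be a multiple of it. Thus $\omega_{t,t}=0$ and $\omega_{z,t}=\lambda_t(r_z-r_t)$ for some number $\lambda_t$. If $t$ is adjacent in $G^+(E)$ to some $z\in Z$, then $\omega_{z,t}=0$, so $\lambda_t=0$.

Next let $t,u\in C$ be adjacent in $G^+(E)$, with $\lambda_t=0$. Then $\omega_{t,u}=\omega_{u,t}=0$ and $r_t\ne r_u$. Writing $\mathbf e_t$ for a unit vector, for every $z\in Z$,
\[
\psi(\mathbf e_t+\mathbf e_u+\varepsilon\mathbf e_z)=\varepsilon\lambda_u(r_z-r_u)(r_t-r_u)+O(\varepsilon^2).
\]
By (\ref{eq:signs}), $\lambda_u=0$. Since $G^+(E)$ is connected, every $\lambda_t$ is zero. So $\omega$ is supported on off-diagonal entries of $C\times C$.

Finally, for distinct $s,t\in C$ and $z\in Z$,
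\[
\psi(\varepsilon\mathbf e_s+\varepsilon\mathbf e_t+\mathbf e_z)=\varepsilon^2\bigl[\omega_{s,t}(r_z-r_t)+\omega_{t,s}(r_z-r_s)\bigr]+O(\varepsilon^3).
\]
If only one of $(s,t)$ and $(t,s)$ is in $E$, then its coefficient is zero by (\ref{eq:signs}). If both are, then $r_s=r_t$, so $\Phi_{s,t}=\Phi_{t,s}$, and (\ref{eq:signs}) gives $\omega_{s,t}+\omega_{t,s}=0$. This proves the claim.

Let $\mathcal K$ be the convex cone generated by the vectors $\Phi(x)$, for $x$ in the interior of $\Delta(S)$. If $\mathcal K$ were smaller than its linear span, some linear functional would be nonnegative and not identically zero on $\mathcal K$. The claim rules this out, so $\mathcal K$ is a linear subspace. Choose linearly independent interior points $x^1,\dots,x^n$. Since $-\sum_{\theta\le n}\Phi(x^\theta)\in\mathcal K$, the list extends to interior points $x^1,\dots,x^m$ with weights $\gamma_\theta>0$ such that $\sum_\theta\gamma_\theta\Phi(x^\theta)=0$. Put $p(\theta)\propto\gamma_\theta\ip{r}{x^\theta}$. In this positive environment, the nonconstant vector $r$ is a solution. Yet $B$ has rank $n$, so all its rows are independent. Thus (ii) fails. \qed

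\subsection{Proof of Theorem \ref{thm:generic}}

It is enough to consider positive environments, at which $\I$ is identified exactly when every solution is constant. For each edge of $R(E)$ outside a spanning forest, delete one of its two entries. By (\ref{eq:recip}), this leaves the solutions unchanged. It also leaves $Z$ unchanged, and does not turn $E$ into a cross. So I assume that $R(E)$ is a forest and $e=|E|$. This has the following consequence:
\begin{equation}\label{eq:leaf}
\text{a nonzero antisymmetric $\omega\in\R^E$ has a column with exactly one nonzero entry.}
\end{equation}
Indeed, the support of $\omega$ is a subforest of $R(E)$, and the column of a leaf will do.

Write $F=(F_{s,t})_{(s,t)\in E}$. Multiplying $p$ by a constant does not affect the solutions, and $F$ remains smooth when some states are given weight zero. The derivative $J$ of $F$ at $r=\one$ is
\[
(Jh)_{s,t}=\sum_\theta p(\theta)x_s^\theta x_t^\theta\bigl(\ip{h}{x^\theta}-h_t\bigr),
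\]
and $J\one=0$. For $\omega\in\R^E$, put $a(x)=x^T\omega x$. Then $\omega$ is a left null vector of $J$ if and only if
\begin{equation}\label{eq:stress}
\sum_\theta p(\theta)x_u^\theta\bigl(a(x^\theta)-(\omega^Tx^\theta)_u\bigr)=0\qquad\text{for all }u\in S.
\end{equation}
A nonzero left null vector has $a\not\equiv0$. Otherwise it would be antisymmetric, and (\ref{eq:stress}) would fail at the column given by (\ref{eq:leaf}).

\begin{lemma}\label{lem:rank}
Suppose that $E\neq\emptyset$ and that the number of states is $\ell\le|E|-|C|+1$. At almost every environment, every solution $(g,h)\in\R^\ell\times\R^C$ of
\[
\sum_\theta p(\theta)x_s^\theta x_t^\theta(g_\theta-h_t)=0\qquad\text{for all }(s,t)\in E
\]
has all its coordinates equal.
\end{lemma}

\begin{proof}
Subtract a constant so that $g_1=0$. It suffices to show that the following $|C|+\ell-1$ vectors in $\R^E$ are independent: the vectors $\bigl(1_{\{t=u\}}\sum_\theta p(\theta)x_s^\theta x_t^\theta\bigr)_{(s,t)}$ for $u\in C$, and the vectors $(x_s^\theta x_t^\theta)_{(s,t)}$ for $\theta\ge2$. Their entries are polynomials in $(p,\I)$, so one example is enough.

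Take $p(1)=1$ and $x^1$ uniform. The first family then consists of multiples of the indicators of the columns of $E$. These indicators, together with all vectors $(x_sx_t)_{(s,t)}$ for $x\in\Delta(S)$, span $\R^E$. To see this, note that a vector orthogonal to all of them is antisymmetric with zero column sums, and so is zero by (\ref{eq:leaf}). Since $|C|+\ell-1\le|E|$, the points $x^2,\dots,x^\ell$ can be chosen one at a time to preserve independence.
\end{proof}

\paragraph{Step 1: Part (a), and the cases covered by Theorem \ref{thm:positive}.}
If $k>m$, the $b_z$ are dependent, so identification fails. If $e<n-1$, fix $B$ and consider the rational map $\pi\mapsto(q_{s,t})_{(s,t)\in E}$ on the $(n-1)$-dimensional open simplex. Off a closed null set, its rank is constant and less than $n-1$. By the constant rank theorem, the fiber through each such point contains a curve. Fubini's theorem in the coordinates $(B,\pi)$ gives (a).

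If $k\le m$, the $b_z$ are independent almost everywhere. Theorem \ref{thm:positive} then gives (b) when $k\le1$ or $E$ is a cross. Note that $k=0$ forces $e\ge n$, so the three cases of the theorem are exhaustive. From now on, $2\le k\le m$ and $e\ge n-1$.

\paragraph{Step 2: Exactly $k$ states.}
Since $|E|-|C|+1\ge k$, Lemma \ref{lem:rank} applies with $\ell=k$. Call a positive $k$-state environment \emph{regular} if the conclusion of the lemma holds and the square matrix $(x^\theta_z)_{\theta,\,z\in Z}$ is invertible. Almost every $k$-state environment is regular.

At a regular environment, $\ker J=\R\one$. Indeed, if $Jh=0$, the lemma shows that the numbers $\ip{h}{x^\theta}$ and $h_t$ $(t\in C)$ are all equal, and invertibility extends this to $Z$. Moreover, every nonzero $r\ge0$ with $F(r)=0$ is constant. The equations force $r_t>0$ on $C$, so the lemma applies to $g_\theta=1/\rho_\theta$ and $h_t=1/r_t$, and invertibility again finishes the argument. This proves (b) when $k=m$.

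\paragraph{Step 3: The case $e\ge n$ and $k<m$.}
Delete entries, without emptying a column, until $|E|=n$. Then $J$ is square and singular. Let $\hat\omega$ be the first row of its adjugate. This is a left null vector of $J$ whose entries are polynomials in $(p,\I)$. Because $J\one=0$, it is nonzero exactly when $J$ has rank $n-1$. Writing $D_x$ for the diagonal matrix with diagonal $x$, define
\[
M(x,\omega)=\ip{\one}{x}\bigl(\omega D_x+D_{\omega^Tx}\bigr)-(x^T\omega x)\,\mathrm{Id},\qquad P=\det M(x^m,\hat\omega).
\]

\emph{The polynomial $P$ is not identically zero.} Let the first $k$ states form a regular environment, and give the others weight zero. Then $\omega=\hat\omega$ is nonzero and does not depend on $x^m$. The function $x\mapsto\det M(x,\omega)$ is a homogeneous polynomial, and it equals $(-a(x))^n$ when $\ip{\one}{x}=0$. If it vanished on the simplex, it would vanish everywhere, so $a(x)=\ip{\one}{x}\ip{\lambda}{x}$ for some $\lambda$. Here $\lambda\ne0$, since $a\not\equiv0$.

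Comparing coefficients would give $\omega_{s,t}+\omega_{t,s}=\lambda_s+\lambda_t$ for all $s,t$. So $\lambda_z=0$ and $\omega_{z,t}=\omega_{t,t}=\lambda_t$ for all $z\in Z$ and $t\in C$. A column with $\lambda_t\ne0$ thus holds at least $k+1$ entries of $E$. As $|E|=|C|+k$, there is exactly one such column, and $a(x)=\lambda_tx_t$ on the simplex. Now (\ref{eq:stress}) at $u\in Z$ reads $\lambda_t\sum_\theta p(\theta)x_u^\theta x_t^\theta=0$, which is false.

\emph{Where $P\ne0$, nonconstant solutions are regular points of $F$.} Regard $F$ as a function of $r$ and of the vectors $X^\theta=p(\theta)x^\theta\in\R^S_{>0}$, with $p$ unnormalized. Let $r$ be a nonconstant solution at which the total derivative of $F$ is not onto $\R^E$. I show that $P=0$.

Let $\omega\ne0$ annihilate the total derivative. I have
\[
\ip{\omega}{F}=\sum_\theta\chi(X^\theta),\qquad \chi(X)=\frac{X^T\omega X}{\ip{\one}{X}}-\frac{X^T\omega D_rX}{\ip{r}{X}} .
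\]
The function $\chi$ is homogeneous of degree one. So $\nabla\chi(x^\theta)=0$ for every $\theta$, and Euler's identity gives $\chi(x^\theta)=0$, that is, $(x^\theta)^T\omega D_rx^\theta=\rho_\theta\,a(x^\theta)$. Put $\kappa^\theta_u=a(x^\theta)-(\omega^Tx^\theta)_u$. The vanishing of the derivatives in $X^\theta_u$ and in $r_u$ now reads
\begin{align}
\sum_t\omega_{u,t}x_t^\theta(r_t-\rho_\theta)&=\kappa_u^\theta(r_u-\rho_\theta),\label{eq:dX}\\
\sum_\theta\frac{p(\theta)}{\rho_\theta}x_u^\theta\kappa_u^\theta&=0.\label{eq:dr}
\end{align}
Multiply (\ref{eq:dX}) by $p(\theta)x_u^\theta/\rho_\theta$ and sum over $\theta$. The left side becomes $-\sum_t\omega_{u,t}F_{u,t}(r)=0$. By (\ref{eq:dr}), the right side becomes $-\sum_\theta p(\theta)x_u^\theta\kappa_u^\theta$. Hence $\omega$ satisfies (\ref{eq:stress}). Either $\hat\omega=0$ or $J$ has rank $n-1$, so in both cases $\hat\omega$ is a multiple of $\omega$. But (\ref{eq:dX}) for $\theta=m$ says that $M(x^m,\omega)(r-\rho_m\one)=0$. As $r$ is nonconstant, $P=0$.

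\emph{Conclusion.} Since $F$ is unchanged by scaling $r$, its derivative remains onto after imposing $\sum_tr_t=1$. The pairs $(X,r)$ with $P\ne0$ and $r$ a normalized nonconstant solution therefore form a manifold of dimension $nm+(n-1)-n<nm$. Its projection to the space of $X$ is a null set, and is invariant under scaling. The set $\{P=0\}$ is also null. This completes (b).

\paragraph{Step 4: Setup for part (c).}
Now $|E|=n-1$ and $2\le k<m$. Once the scale of $r$ is fixed, $F(r)=0$ is a square system. Call a solution \emph{nondegenerate} if the derivative of this system is invertible there.

Take a regular $k$-state environment, and add $m-k$ states with interior $x^\theta$ and weight zero. By Step 2, the only solution in the compact simplex $\Delta(S)$ is the constant one, and it is nondegenerate. By the implicit function theorem and compactness, it remains the only solution at all nearby environments. This gives the open set on which $\I$ is identified.

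For the other open set, it suffices to find a positive environment with $k+1$ states and a nondegenerate nonconstant solution. Any further states can be added with weight zero, and the solution then persists at all nearby environments. Steps 5 and 6 construct such an environment in two complementary cases.

\paragraph{Step 5: No $t$ has $Z\times\{t\}\subseteq E$.}
Start with a positive environment with $k-1$ states for which the conclusion of Lemma \ref{lem:rank} holds and all maximal minors of $(x_z^\theta)_{\theta,\,z\in Z}$ are nonzero. Let $F^0$ be its map $F$, and $J$ the derivative at $\one$. Up to scale, there is a unique nonzero $h$ that is supported on $Z$ and orthogonal to every $x^\theta$. Its entries on $Z$ are nonzero and take both signs. By the lemma, $\ker J$ is spanned by $\one$ and $h$. So $J$ has rank $n-2$, and has a left null vector $\omega\ne0$ that is unique up to scale. Along the line $r=\one+\varepsilon h$, I have $\rho\equiv1$ and $r=1$ on $C$. Hence $F^0$ vanishes on this line, and its derivative there is always $J$.

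The product $a(x)\ip{h}{x}$ takes both signs on the interior of the simplex. Otherwise $a$ would vanish on an open piece of the hyperplane $h^\perp$, so $a(x)=\ip{h}{x}\ip{\lambda}{x}$, with $\lambda\ne0$ since $a\not\equiv0$. The coefficient of $x_z^2$ gives $\lambda_z=0$ for $z\in Z$, so $\lambda_t\ne0$ for some $t\in C$. The coefficient of $x_zx_t$ then gives $\omega_{z,t}=h_z\lambda_t\ne0$ for all $z\in Z$, contrary to the hypothesis of this step.

Choose interior points $\xi^1$ and $\xi^2$ at which the product has opposite signs, and such that the numbers $g_i=\ip{h}{\xi^i}$ differ. Add them as states with weights $\delta\gamma_1$ and $\delta\gamma_2$. Then $F=F^0+\delta F^1$, where
\begin{equation}\label{eq:bif}
\ip{\omega}{F^1(\one+\varepsilon h)}=\varepsilon\sum_{i=1,2}\frac{\gamma_i\,a(\xi^i)\,g_i}{1+\varepsilon g_i}.
\end{equation}
Fix $\varepsilon_0>0$ with $\one+\varepsilon_0h$ positive, and choose $\gamma_1,\gamma_2>0$ so that (\ref{eq:bif}) vanishes at $\varepsilon_0$. This zero is simple. Over a common denominator, the sum has a numerator that is affine in $\varepsilon$, and it is not identically zero because $g_1\ne g_2$.

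Fix the scale by $r_{t_0}=1$ for some $t_0\in C$. Write $r=\one+\varepsilon h+y$, where $y_{t_0}=0$ and $y\perp h$. The map $J$ takes the space of such $y$ isomorphically onto $\omega^\perp$. By the implicit function theorem, for $(\varepsilon,\delta)$ near $(\varepsilon_0,0)$ the component of $F$ in $\omega^\perp$ vanishes at a unique small $y(\varepsilon,\delta)$, which is smooth and has $y(\varepsilon,0)=0$. At this point $\ip{\omega}{F^0}=O(|y|^2)=O(\delta^2)$. So $\ip{\omega}{F}/\delta$ extends smoothly to $\delta=0$, where it equals (\ref{eq:bif}). For small $\delta>0$ it has a simple zero near $\varepsilon_0$. This is a nondegenerate nonconstant solution, in an environment with $k+1$ states.

\paragraph{Step 6: Some $t$ has $Z\times\{t\}\subseteq E$.}
Since $|E|=|C|+k-1$, column $t$ has no further entries, and each $u\in C\setminus\{t\}$ has exactly one entry $(\sigma(u),u)$. Since $E$ is not a cross, some $t'\in C\setminus\{t\}$ has $s':=\sigma(t')\ne t$.

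Use $k+1\ge3$ states. Given positive vectors $v,\beta_u\in\R^{k+1}$ and positive numbers $w_u$ $(u\in S)$, define an environment by
\[
x^\theta_u=w_u\beta_{u,\theta}/N_\theta,\qquad p(\theta)\propto v_\theta N_\theta^2,\qquad N_\theta=\sum_uw_u\beta_{u,\theta}.
\]
The equations $F(r)=0$ and the definition of $\rho$ become
\begin{align}
\sum_\theta v_\theta\beta_{s,\theta}\beta_{u,\theta}\Bigl(\frac1{r_u}-\frac1{\rho_\theta}\Bigr)&=0\qquad\text{for }(s,u)\in E,\label{eq:II}\\
\sum_uw_u\beta_{u,\theta}(\rho_\theta-r_u)&=0\qquad\text{for each }\theta.\label{eq:I}
\end{align}
For small $\eta>0$, set
\[
g=(1,2,-1,\dots,-1),\qquad v=(\eta^{-3},1,\dots,1),\qquad \nu_\theta=v_\theta g_\theta,\qquad \beta_{t'}=(\eta^2,1,\eta,\dots,\eta).
\]
If $s'\ne t'$, set $\beta_{s'}=(\eta^3,1,\frac3{k-1},\dots,\frac3{k-1})$, which is orthogonal to $\nu$. Let $(\beta_z)_{z\in Z}$ be a basis of $\nu^\perp$ made of positive vectors, keeping the choice of $\beta_{s'}$ if $s'\in Z$. This is possible because $\nu$ has entries of both signs. Set every remaining $\beta_u$, including $\beta_t$, equal to $\one$. For $u\in C\setminus\{t\}$, let $h_u$ be the average of $g$ with weights $v_\theta\beta_{\sigma(u),\theta}\beta_{u,\theta}$. Put $h_u=0$ on $Z\cup\{t\}$.

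Fix the scale by $r_t=1$. The equations (\ref{eq:II}) in column $t$ say exactly that $1/\rho_\theta=1-\varepsilon g_\theta$ for some $\varepsilon$. The other equations in (\ref{eq:II}) then say that $1/r_u=1-\varepsilon h_u$ on $C$. Equation (\ref{eq:I}) becomes
\[
\sum_{z\in Z}w_z(r_z-1)\beta_{z,\theta}=\sum_{u\in S}w_u\beta_{u,\theta}\Bigl(\frac1{1-\varepsilon g_\theta}-\frac1{1-\varepsilon h_u}\Bigr).
\]
This has a solution $(r_z)_{z\in Z}$, necessarily unique, if and only if the right side is orthogonal to $\nu$. That condition is
\begin{equation}\label{eq:scalar}
\varepsilon\sum_uw_u\phi_u(\varepsilon)=0,\qquad\text{where}\quad \phi_u(\varepsilon)=\sum_\theta\frac{\nu_\theta\beta_{u,\theta}(g_\theta-h_u)}{(1-\varepsilon g_\theta)(1-\varepsilon h_u)} .
\end{equation}
Each elimination solved a linear system of full rank in the variables $1/\rho_\theta$, $1/r_u$ or $r_z$. So a simple root $\varepsilon\ne0$ of (\ref{eq:scalar}) gives a nondegenerate nonconstant solution, provided that the resulting $r$ is positive.

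As $\eta\to0$, the weights that define $h_{t'}$ concentrate on the second state, whether or not $s'=t'$. Thus $h_{t'}\to2$, and $\phi_{t'}(0)=\eta^{-1}(1-h_{t'})+O(1)$ is negative for small $\eta$. Fix such an $\eta$. Since $\phi_t(0)=\sum_\theta v_\theta g_\theta^2>0$, I can fix positive $w_u$ for $u\ne t'$ so that the rational function
\[
\Lambda(\varepsilon)=-\sum_{u\ne t'}w_u\phi_u(\varepsilon)\Big/\phi_{t'}(\varepsilon)
\]
is positive at zero. Every $h_u$ is less than $2$, so every $\phi_u(\varepsilon)$ tends to $+\infty$ as $\varepsilon\uparrow1/2$. Hence $\Lambda$ is negative just below $1/2$, and is not constant. Choose a small $\varepsilon_0>0$ with $\Lambda'(\varepsilon_0)\ne0$, and put $w_{t'}=\Lambda(\varepsilon_0)>0$. The left side of (\ref{eq:scalar}) is then $\varepsilon\phi_{t'}(\varepsilon)(\Lambda(\varepsilon_0)-\Lambda(\varepsilon))$, which has a simple root at $\varepsilon_0$. The corresponding $r$ tends to $\one$ as $\varepsilon_0\to0$, so it is positive for small $\varepsilon_0$. This completes (c). \qed

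\section{Proofs of the Additional Results}

\begin{proof}[Proof of Corollary \ref{cor:min}]
Any $n-1$ diagonal entries satisfy condition (ii) of Theorem \ref{thm:all}. Conversely, let $E$ satisfy that condition, and let $G(E)$ have $j$ components. Then $E$ has at least $n-j$ diagonal entries, which settles the case $j=1$. If $j\ge2$, it also has an entry for each pair of types in different components, and there are at least $n-1$ such pairs. So $|E|\ge n-1$. Equality then requires $j=n$ and $\binom n2=n-1$, that is, $n=2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:count}]
For the first statement, apply Theorem \ref{thm:all} to each block with at least two types. In a block with one type there is nothing to identify.

For the second, consider the positive vectors $\pi$ that give each block probability $1/c$. They form a semialgebraic set of dimension $n-c$. By (\ref{eq:reweight}), distinct vectors in this set give distinct information structures. The answer to any question is a rational function of $\pi$. A real semialgebraic function on a semialgebraic set of dimension $d$ has a fiber of dimension at least $d-1$ \citep[Chapter 4]{vdD}. Answer each question in turn so that the remaining candidates form such a fiber. After fewer than $n-c$ questions, the candidates form a set of positive dimension, and the procedure has received the same answers at all of them.
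\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:compute}]
(a) The true column $(x^\theta_t)_\theta$ is feasible. Since $B^T\pi=p$, every feasible $y$ has the same value of $\sum_\theta p(\theta)y_\theta=\pi^TBy$, namely $\pi_t$. By the weighted inequality of arithmetic and geometric means,
\[
\prod_{\theta:\,b_{t,\theta}>0}\Bigl(\frac{y_\theta}{x_t^\theta}\Bigr)^{b_{t,\theta}}\le\sum_{\theta:\,b_{t,\theta}>0}b_{t,\theta}\frac{y_\theta}{x_t^\theta}=\sum_{\theta:\,b_{t,\theta}>0}\frac{p(\theta)y_\theta}{\pi_t}\le1 .
\]
Equality throughout requires that $y_\theta/x_t^\theta=1$ on the support of $b_t$, and that $y_\theta=0=x_t^\theta$ elsewhere.

(b) Write $\hat\pi_t=\pi_tr_t$, so that $(B^T\hat\pi)_\theta=p(\theta)\rho_\theta$. Since $q_{t,t}=\pi_t\sum_\theta b_{t,\theta}^2/p(\theta)$, one step replaces $r_t$ by the average of the $\rho_\theta$ with weights proportional to $b_{t,\theta}^2/(p(\theta)\rho_\theta)$. It therefore multiplies $r$ by a stochastic matrix whose $(t,u)$ entry is positive exactly when $b_t$ and $b_u$ have overlapping supports. The coordinates of $r$ stay within their initial range, so the positive entries are bounded below uniformly over all steps. A product of $n$ consecutive such matrices then has all entries within a block at least some fixed $\delta>0$. The range of $r$ on each block thus shrinks by a factor of at most $1-\delta$ every $n$ steps, and these ranges are nested. So $r$ converges geometrically to a positive vector that is constant on each block. The formula for $\I$ follows from (\ref{eq:reweight}).
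\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:state}]
For each $\theta$, exactly one environment with matrix $B$ has $\I(\theta)=\mu$, namely the one with $\pi_t\propto\mu_t/b_{t,\theta}$. Since the true vectors $x^\theta$ are distinct, no two columns of $B$ are proportional. So these $m$ candidate environments are distinct. By Theorem \ref{thm:positive} with $E=\{s\}\times S$, they have distinct rows $q_{s,\cdot}$. If $f$ is not orthogonal to the difference of any two of these rows, the answer to the question singles out one candidate.
\end{proof}

\end{document}
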